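\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ua}{u_{\rm app}}
\newcommand{\vt}{\vartheta}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{\bf Nonlinear instability and breaking of periodic waves\\ in the generalized reduced Ostrovsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth periodic travelling waves of the generalized reduced Ostrovsky equation are known to be spectrally stable under co-periodic perturbations, for every power $p$ and every amplitude. We prove that for $p\ge3$ all of them are nonlinearly unstable: every $C^\infty$ neighbourhood of a wave contains an open set of co-periodic initial data whose solutions develop an infinite slope in finite time. No such data exist near the waves in the integrable cases $p=1,2$. The instability is caused by a resonance of three high eigenmodes with the flow of characteristics.
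\end{abstract}

\noindent\textit{Key words:} reduced Ostrovsky equations; periodic waves; nonlinear instability; wave breaking; resonances

\noindent\textit{2020 Mathematics Subject Classification:} 35B35, 35B44, 35B34, 35Q35

\section{Introduction}

This paper concerns periodic solutions of the generalized reduced Ostrovsky equation
\begin{equation}\label{redOst}
(u_t+u^pu_x)_x=u,\qquad p\in\N .
\end{equation}
For $p=1$ and $p=2$ it models long waves in a rotating fluid \cite{Ostrov,Grimshaw} and is integrable \cite{GH,JG}. Periodic solutions have zero mean, so that \eqref{redOst} is equivalent to
$$
u_t+\partial_xf(u)=\partial_x^{-1}u,\qquad f(u)=\frac{u^{p+1}}{p+1},
$$
where $\partial_x^{-1}$ is the antiderivative with zero mean. We write $\T=\R/2\pi\Z$, and a dot over a function space denotes its subspace of functions with zero mean.

A \emph{smooth periodic wave} is a solution $u=U(z)$, $z=x-ct$, $c>0$, with a smooth, nonconstant, periodic profile satisfying
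\begin{equation}\label{ODE}
\big[(c-U^p)U'\big]'+U=0 .
\end{equation}
By the symmetry $u\mapsto k^{2/p}u(x/k,kt)$ we may assume that the minimal period is $2\pi$. Co-periodic perturbations obey the linearized equation $w_t=Aw$, where
\begin{equation}\label{A}
A=\partial_zL,\qquad L=P_0(\partial_z^{-2}+c-U^p)P_0 ,
\end{equation}
and $P_0$ subtracts the mean.

The Cauchy problem is locally well posed in $\dot H^s(\T)$ for $s>\frac32$, see \cite{LPS1,SSK}. By the standard energy estimate, a smooth solution can be continued as long as its $W^{1,\infty}$ norm stays bounded. We denote its maximal existence time by $T_*$.

\begin{definition}\label{def}
A smooth solution \emph{breaks} if $T_*<\infty$, the solution is bounded on $\T\times[0,T_*)$, and $\limsup_{t\to T_*}\|u_x(t)\|_{L^\infty}=\infty$.
\end{definition}

Geyer and Pelinovsky \cite{GP} proved that, for all $p$ and all amplitudes, the second variation $L$ of the energy is positive at fixed momentum, up to translations. Hence all smooth periodic waves are spectrally stable. They left nonlinear stability open, because the energy controls only the $L^2$ norm of a perturbation, which is too weak to continue a smooth solution. For $p=1,2$, additional conserved quantities are available. They were used by Johnson and Pelinovsky \cite{JP} to prove orbital stability of small waves, with numerical evidence for large ones. For $p\ge3$ it has remained unknown whether solutions starting near a wave exist for all time.

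We show that they need not, however small and smooth the perturbation is. The characteristics of a travelling wave form a rigid rotation of the circle in a suitable coordinate. We add three small eigenmodes of $A$ which resonate with this rotation and create an attracting characteristic. A much smaller ripple is then compressed exponentially until it breaks.

The paper is organized as follows. Section \ref{sec-spectrum} describes the high eigenmodes of $A$. In Section \ref{sec-resonance} we find, for a dense set of waves, a resonance which has a nonzero coefficient and is not accompanied by other resonances of low order. In Section \ref{sec-trapping} we construct approximate solutions with an attracting characteristic. Section \ref{sec-energy} shows that exact solutions follow them for a long time, and Section \ref{sec-breaking} completes the proof of the following theorem.

\begin{theorem}\label{main}
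Let $p\in\N$, and let $U$ be a smooth periodic wave of minimal period $2\pi$, or $U=0$.
\begin{itemize}
\item[(a)] Let $p\ge3$. For every integer $s\ge2$ and every $\varepsilon>0$ there is a nonempty set of data $u_0\in\dot C^\infty(\T)$, open in the $H^s$ topology, such that $\|u_0-U\|_{H^s}<\varepsilon$, the solution of \eqref{redOst} breaks, and
$$
\sup_{0\le t<T_*}\ \inf_{y\in\T}\|u(t)-U(\cdot-y)\|_{L^\infty}<\varepsilon .
$$
\item[(b)] Let $p\in\{1,2\}$. There is $\varepsilon>0$ such that all data $u_0\in\dot C^\infty(\T)$ with $\|u_0-U\|_{H^3}<\varepsilon$ give global smooth solutions.
\end{itemize}
In particular, for $p\ge3$ every smooth periodic wave is orbitally unstable under co-periodic perturbations in every space $\dot H^s(\T)$ with $s>\frac32$.
\end{theorem}

Part (a) is the new result. Part (b) follows from known sign conditions \cite{GH,JG,GrP} and is included to show that the restriction $p\ge3$ is sharp. We now relate part (a) to earlier work.

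First, the breaking criteria of \cite{LPS1,LPS2,GrP} concern integrable models and data which are not small in smooth norms. On the line, small localized data are global and scatter for high powers \cite{SSK}. Part (a) with $U=0$ shows that there is no small-data global theory on the circle for any $p\ge3$. The instability also differs from that of peaked waves \cite{GP2}, which is already present in the linearized equation.

Second, the idea that a resonant transport term moves energy to high frequencies in a quasilinear dispersive equation is due to Maspero and Murgante \cite{MM}. It was carried over to water waves with constant vorticity in \cite{LMMT}; see \cite{RR} for linear transport equations. These nonlinear results give large but finite growth of Sobolev norms near the zero solution, where the frequencies are explicit. We obtain a singularity, and we do so near waves of any amplitude, whose frequencies are not explicit. The main new step is the construction of the resonances in Section \ref{sec-resonance}. Near small waves of the related Burgers--Hilbert equation, lower bounds on the lifespan were proved in \cite{CCZ}.

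Third, we use several established techniques: approximate solutions of high order \cite{Grenier}, straightening of a transport operator \cite{BBM}, modified energies \cite{HITW}, and the solution of operator equations by Fourier integrals \cite{BDM}.

Theorem \ref{main} does not assert that most nearby data break, and it gives no bound on $T_*$ in terms of $\varepsilon$. It also says nothing about weak solutions after breaking.

\section{High-frequency spectrum of the operator $A$}\label{sec-spectrum}

For $\alpha\in[0,1)$, consider the solution of $y''+y=y^{p+1}$ with $y(0)=\alpha$, $y'(0)=0$. Let $\mathcal P(\alpha)$ be its period, with $\mathcal P(0)=2\pi$, and put $Y(\theta)=y(\mathcal P\theta/2\pi)$. With $\langle\cdot\rangle$ denoting the mean over $\T$, define
$$
c^{1/2}=\frac{2\pi}{\mathcal P\langle1-Y^p\rangle},\qquad \omega=c\langle1-Y^p\rangle,\qquad
\sigma=\frac{1-Y^p}{\langle1-Y^p\rangle},\qquad Z_0(\theta)=\int_0^\theta\sigma .
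$$
Then $U(Z_0(\theta))=c^{1/p}Y(\theta)$ defines an even solution of \eqref{ODE}, and
$$
c-U^p=\omega\sigma,\qquad \langle\sigma\rangle=1 .
$$
We identify functions of $z$ and of $\theta$ through $z=Z_0(\theta)$. The characteristic equation $\dot z=U^p-c$ becomes $\dot\theta=-\omega$. All these objects are analytic in $\alpha\in[0,1)$, including the endpoint $\alpha=0$, where $U=0$ and $c=\omega=\sigma=1$.

We use the following facts from \cite[Theorem 1, Lemma 5 and Proposition 3]{GP}.

\begin{proposition}[\cite{GP}]\label{known}
Up to translation, the waves with $\alpha\in(0,1)$ are all the smooth periodic waves of minimal period $2\pi$, and $c'(\alpha)>0$. Zero is an isolated simple eigenvalue of $L$ on $\dot L^2$, with eigenfunction $U'$. Moreover, $L\partial_\alpha U=-c'U$ and $\int U\partial_\alpha U\,dz>0$, and $L$ is coercive on the orthogonal complement of $\{U,U'\}$.
\end{proposition}

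We work in complex function spaces. The operator $A$ is antisymmetric for the bilinear form $J(v,w)=\int(\partial_z^{-1}v)w\,dz$. By Proposition \ref{known}, $J$ is nondegenerate on the invariant plane ${\rm span}\{U',\partial_\alpha U\}$. On the $J$-orthogonal complement of this plane, $\int Lv\,\bar w\,dz$ is an equivalent inner product. There $A$ is skew-adjoint and injective, with compact resolvent.

Thus the spectrum of $A$ consists of a double zero eigenvalue and semisimple eigenvalues $i\lambda$ with $\lambda\in\R\setminus\{0\}$. We call these $\lambda$ the \emph{frequencies}. They form a symmetric set. For real $|\nu|\ge1$, locally uniformly in $\alpha\in(0,1)$,
\begin{equation}\label{resolvent}
\|(i\nu-A)^{-1}\|_{H^k\to H^k}\le\frac{C_k|\nu|^k}{\min\{1,{\rm dist}(\nu,\text{frequencies})\}} .
\end{equation}
The case $k=0$ is the spectral theorem, and higher derivatives are recovered from the equation.

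Let $(\cC w)(z)=\overline{w(-z)}$. A function is called \emph{reversible} if $\cC w=w$, that is, if its Fourier coefficients are real. An operator is \emph{even} or \emph{odd} if it commutes or anticommutes with $\cC$. Both $A$ and multiplication by $i$ are odd, so eigenfunctions of $A$ can be chosen reversible.

With $\psi=\partial_z^{-1}w$, the equation $(i\nu-A)w=-\partial_zg$ takes the form
\begin{equation}\label{psi}
\omega\psi''-i\nu\psi'+\sigma\psi=g',\qquad w=\psi'/\sigma,
\end{equation}
where primes now denote derivatives in $\theta$. For $\psi=e^{iM\theta}y$, $g=e^{iM\theta}G$ and $\nu=M\omega-\Theta/M$, it becomes
\begin{equation}\label{WKB}
i\omega y'+M^{-1}\big[\omega y''+(\sigma-\Theta)y\big]+iM^{-2}\Theta y'=iG+M^{-1}G' .
\end{equation}

\begin{lemma}\label{L-asymp}
Locally uniformly in $\alpha\in(0,1)$, all large frequencies are simple and analytic in $\alpha$. They can be labelled by large integers $|n|$ so that
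\begin{equation}\label{Lambda}
\lambda_n=n\omega+\Lambda_n,\qquad \Lambda_n=-\frac1n+\frac{\mu}{n^3}+O(n^{-5}),\qquad \mu=\frac{\langle(\sigma-1)^2\rangle}{\omega},
\end{equation}
and $\lambda_{-n}=-\lambda_n$. Let $\varphi_n$ be the eigenfunction with $\langle\sigma\varphi_ne^{-in\theta}\rangle=1$. Then $\Lambda_n$ and $e^{-in\theta}\varphi_n$ have complete asymptotic expansions in powers of $1/n$, in every $H^k$. The coefficients are analytic in $(\theta,\alpha)\in\T\times[0,1)$, and at $\alpha=0$ the series reduce to $-1/n$ and $1$.
\end{lemma}

\begin{proof}
In the unknown $v=\sigma w$, the operator $A$ becomes $\omega\partial_\theta+\mathcal K_0$, where
$$
\mathcal K_0v=\sigma\big(\partial_\theta^{-1}v-\langle\sigma\partial_\theta^{-1}v\rangle\big)
$$
is bounded from $\dot H^{-1}$ to $\dot L^2$. If ${\rm dist}(\lambda,\omega\Z)\ge\omega/4$, then $\|\mathcal K_0(i\lambda-\omega\partial_\theta)^{-1}\|=O(1/|\lambda|)$. Hence every disc $|\lambda-n\omega|<\omega/4$ with large $|n|$ contains exactly one frequency, which is simple, and there are no other large frequencies.

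Take $G=0$, $M=n$ and $\langle y\rangle=1$ in \eqref{WKB}, and expand $y=1+y_1/n+\dots$ and $\Theta=\Theta_0+\Theta_1/n+\dots$. The mean of the equation gives $\Theta=\langle\sigma y\rangle$, and its remaining part determines the $y_j$ recursively. The first equations are
$$
i\omega y_1'=1-\sigma,\qquad i\omega y_2'=(1-\sigma)y_1-\omega y_1'' .
$$
They give $\Theta_0=1$, $\Theta_1=0$ and $\Theta_2=\omega\langle(y_1')^2\rangle=-\mu$. The truncated series are approximate eigenfunctions of arbitrarily high order. Since $A$ is skew-adjoint off its generalized kernel and the gaps are bounded below, they approximate $\lambda_n$ and $\varphi_n$ to arbitrarily high order. Only odd powers occur in $\Lambda_n$, because the spectrum is symmetric.
\end{proof}

Note that $\mu(0)=0$ and $\mu(\alpha)>0$ for $\alpha>0$. Thus $\mu$ is a nonconstant analytic function.

\begin{lemma}\label{L-generic}
For $\alpha$ in an open dense set $\mathcal A\subset(0,1)$, no frequency belongs to $\omega\Z$ and all frequencies are simple.
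\end{lemma}

\begin{proof}
By \eqref{Lambda}, locally only finitely many values $m\omega$, $m\in\Z\setminus\{0\}$, need to be excluded. Such a value is a frequency exactly when \eqref{psi} with $g=0$ and $\nu=m\omega$ has a nonzero periodic solution. This is the vanishing of a determinant which is analytic in $\alpha\in[0,1)$. It does not vanish at $\alpha=0$, since $n(n-m)=1$ has no integer solution $n$. So its zeros are isolated.

If a frequency $\lambda$ is multiple, the monodromy matrix of \eqref{psi} is the identity. Its determinant is $e^{2\pi i\lambda/\omega}$, so $\lambda\in\omega\Z$.
\end{proof}

\section{Resonant triples of eigenmodes}\label{sec-resonance}

From now on $p\ge3$, except in the proof of Theorem \ref{main}(b). Put
$$
r=\begin{cases}p,&p\ge4,\\ 6,&p=3,\end{cases}\qquad q=r-2\ge2,\qquad \ell^*=(q,1,1).
$$
Let $e_1,e_2,e_3$ be the unit vectors of $\Z^3$, and let $|\ell|=\sum|\ell_i|$. For a triple $n=(n_1,n_2,n_3)$ of integers of large modulus and for $\ell\in\Z^3$, set
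$$
M_\ell=\sum\ell_in_i,\qquad \Delta_\ell=\sum\ell_i\Lambda_{n_i},\qquad \nu_\ell=\sum\ell_i\lambda_{n_i}=M_\ell\omega+\Delta_\ell,\qquad M_*=M_{\ell^*} .
$$
The triple is \emph{resonant} if $\Delta_{\ell^*}=0$. The frequencies $\pm\lambda_{n_i}$ are called \emph{tangential}, and all others \emph{normal}.

We next define the coefficient of the resonance. Let $\zeta\in\mathbb C^3$, and let $[\,\cdot\,]_\ell$ denote the coefficient of $\zeta^\ell$ in a power series. Inequalities between multi-indices refer to the componentwise partial order. Define $w=\sum_{0<\ell\le\ell^*}\zeta^\ell w_\ell$ by $w_{e_i}=\varphi_{n_i}$ and
\begin{equation}\label{w-rec}
(i\nu_\ell-A)w_\ell=-\partial_z\big[f(U+w)-f(U)-U^pw\big]_\ell,\qquad|\ell|\ge2 .
\end{equation}
Put $b(\theta)=((U+w)^p-c)/\sigma$. Define $\xi=\sum_{0<\ell<\ell^*}\zeta^\ell\xi_\ell$ and the number $\Gamma$ by
\begin{equation}\label{xi-rec}
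(i\nu_\ell-\omega\partial_\theta)\xi_\ell=[b(\theta+\xi)]_\ell,\qquad
\Gamma=\big\langle e^{-iM_*\theta}\,[b(\theta+\xi)]_{\ell^*}\big\rangle .
\end{equation}
The right-hand sides involve only earlier coefficients, since $b=-\omega$ at $\zeta=0$. Hence $\Gamma$ is defined whenever the operators on the left are invertible. The goal of this section is the following result.

\begin{proposition}\label{P-res}
Let $K\ge r$. For every $\alpha_*$ in a dense subset of $\mathcal A$ there is a triple $n$, with the six numbers $\pm n_i$ distinct and $M_*\neq0$, such that at $\alpha=\alpha_*$:
\begin{itemize}
\item[(R)] $\Delta_{\ell^*}$ vanishes and changes sign as a function of $\alpha$, and $\Gamma\ne0$;
\item[(N1)] if $0<|\ell|\le K$ and $\ell\ne\pm e_i$, then $\nu_\ell$ is neither zero nor a frequency;
\item[(N2)] if $0<|\ell|\le r$ and $\ell\ne\pm\ell^*$, then $\nu_\ell\notin\omega\Z$;
\item[(N3)] if $0<|\ell|\le r$, then $\nu_\ell$ is not a sum of two normal frequencies.
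\end{itemize}
\end{proposition}

To leading order, resonance means $q/n_1+1/n_2+1/n_3=0$. We therefore introduce the following rational functions of a variable $\rho$:
$$
(x_1,x_2,x_3)=(1,\rho,-q-\rho),\qquad X_\ell=\sum\ell_ix_i,\qquad S_\ell=\sum\ell_i/x_i,\qquad R_\ell=X_\ell S_\ell .
$$
Clearly $S_\ell\not\equiv0$ for $\ell\ne0$, and $X_\ell\equiv0$ only for $\ell\in\Z\ell^*$.

\begin{lemma}\label{L-alg}
We have $R_\ell\equiv1$ only for $\ell=\pm e_i$. If $\ell\notin\Z\ell^*$ and $|\ell|\ne2$, then $R_\ell(R_\ell-4)$ is not a square in $\Q(\rho)$.
\end{lemma}

\begin{proof}
Let $\ell\notin\Z\ell^*$, and regard $R=R_\ell$ as a function on the projective line $qx_1+x_2+x_3=0$. Its poles are simple and lie among the three points $x_i=0$. The point $x_i=0$ is a pole unless $\ell_i=0$ or $X_\ell$ is proportional to $x_i$.

If $R$ is constant, then only one $\ell_i$ is nonzero, and $R=\ell_i^2$. This proves the first claim. It also proves the second claim in this case, since $\ell_i^2-4$ is a square only for $\ell_i=\pm2$.

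Suppose that $R$ is nonconstant and $R(R-4)$ is a square. Then $R=g+2+1/g$ with $g\in\Q(\rho)$. The poles of $R$ are the zeros and the poles of $g$, which are equal in number. Hence $g=\beta x_i/x_j$ for some $i\ne j$ and a constant $\beta$, and $\ell_i\ell_j\neq0$. Let $k$ be the third index.

If $\ell_k=0$, then $R=\ell_i^2+\ell_j^2+\ell_i\ell_j(x_i/x_j+x_j/x_i)$. Thus $\ell_i^2+\ell_j^2=2$ and $|\ell|=2$.

If $\ell_k\ne0$, then $X_\ell$ is proportional to $x_k$, so $\ell=\kappa\ell^*+me_k$ with nonzero integers $\kappa,m$. Eliminating $x_k$ gives
$$
R=m\ell_k-\frac{\kappa m\ell^*_i\ell^*_j}{\ell^*_k}\Big(d+\frac{x_i}{x_j}+\frac{x_j}{x_i}\Big),\qquad d=\frac{\ell^*_i}{\ell^*_j}+\frac{\ell^*_j}{\ell^*_i}.
$$
Therefore $\beta=-\kappa m\ell_i^*\ell_j^*/\ell_k^*=\pm1$ and $m\ell_k=2-\beta d$. So $d$ is an integer, which forces $k=1$ and $d=2$, because $q\ge2$. As $\ell_1\ne0$, we get $\beta=-1$ and $\kappa m=q$. Then $4=m\ell_1=q^2+m^2\ge5$, which is impossible.
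\end{proof}

Let $\mathcal E$ be the finite set of zeros and poles of those functions $x_i$, $X_\ell$, $S_\ell$ and $R_\ell-1$, $0<\ell\le\ell^*$, which do not vanish identically. Let $\mathcal R_0$ be the ring generated by the analytic functions of $(\theta,\alpha)\in\T\times[0,1)$ and the rational functions of $\rho$ with finite poles only in $\mathcal E$.

\begin{lemma}\label{L-Gamma}
There are $j_0\in\Z$ and a nonzero $\Gamma_0(\alpha,\rho)\in\mathcal R_0$ with the following property. Along any sequence of resonant triples with
$$
h=1/n_1\to0,\qquad n_1/n_2\to\rho_\infty\notin\mathcal E,\qquad \alpha\to\alpha_\infty\in(0,1),
$$
the number $\Gamma$ is eventually defined, and $h^{-j_0}\Gamma\to\Gamma_0(\alpha_\infty,\rho_\infty)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the ring of formal Laurent series in $h$ over $\mathcal R_0$, and write $1/n_2=\rho h$. By Lemma \ref{L-asymp}, the equation $\Delta_{\ell^*}=0$ determines an asymptotic series $1/n_3=x_3h+O(h^3)$ in $\mathcal R$. Hence $M_\ell$ and $\Delta_\ell$ have asymptotic series in $\mathcal R$, and
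\begin{equation}\label{leading}
M_\ell=\frac{S_\ell}{h}+O(h),\qquad \Delta_\ell=-hX_\ell+O(h^3),\qquad \nu_\ell-\lambda_{M_\ell}=h\,\frac{1-R_\ell}{S_\ell}+O(h^3).
\end{equation}

We claim that $e^{-iM_\ell\theta}w_\ell$ and $e^{-iM_\ell\theta}\xi_\ell$ also have asymptotic series in $\mathcal R$, and we argue by induction on $|\ell|$. Equation \eqref{w-rec} becomes \eqref{WKB} with $G\in\mathcal R$, $M=M_\ell$ and $\Theta=-M_\ell\Delta_\ell=R_\ell+O(h^2)$. Write $y=\langle y\rangle+y^\circ$. The mean of \eqref{WKB} reads
$$
(1-\Theta)\langle y\rangle=iM\langle G\rangle-\langle\sigma y^\circ\rangle ,
$$
and $1-\Theta$ is invertible in $\mathcal R$. The rest of \eqref{WKB} expresses $y^\circ$ through $G$ and $O(h)$ times $y$ and its derivatives. Iteration gives a unique solution in $\mathcal R$. In \eqref{xi-rec}, the amplitude is acted on by $i\Delta_\ell-\omega\partial_\theta$. This is inverted on constants by division by $i\Delta_\ell$, and on functions of zero mean by a Neumann series.

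By \eqref{resolvent} and \eqref{leading}, the operators in \eqref{w-rec} and \eqref{xi-rec} are invertible, with inverses bounded in each $H^k$ by a power of $1/|h|$. The formal solutions are therefore true asymptotic expansions. Thus $\Gamma$ has an asymptotic series in $\mathcal R$, and it remains to prove that this series is not zero.

We evaluate the series at $\alpha=0$. There all amplitudes are constant, $b=w^p-1$, and \eqref{leading} holds without remainders. If $p\ge4$, then $r=p$, and $\Gamma$ is the coefficient of $\zeta^{\ell^*}$ in $(\zeta_1+\zeta_2+\zeta_3)^p$. It equals $p(p-1)\ne0$.

Let $p=3$, so that $\ell^*=(4,1,1)$. After the linear terms, the first nonzero $w_\ell$ have $|\ell|=4$. Their amplitudes are positive multiples of $M_\ell^2/(R_\ell-1)$. The first nonzero $\xi_\ell$ have $|\ell|=3$, and their amplitudes are positive multiples of $1/(i\Delta_\ell)$. Consequently
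$$
h^2\Gamma=\sum_{|\ell|=4}c_\ell\frac{S_\ell^2}{R_\ell-1}-\sum_{|\ell|=3}c_\ell\frac{S_{\ell^*-\ell}}{X_\ell},
$$
where the sums run over $0<\ell<\ell^*$ and the $c_\ell$ are positive constants. For $\ell=(2,1,1)$ we have
$$
R_\ell-1=-\frac{5\rho^2+20\rho+8}{\rho(\rho+4)} .
$$
So this term has a pole at $\rho=-2+\frac25\sqrt{15}$, where $S_\ell=-\frac12$. The terms with $\ell=(3,1,0)$ and $\ell=(3,0,1)$ have their poles in $\Q(\sqrt5)$, and all remaining terms have only rational poles. The pole cannot cancel, so the series is not zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-res}]
\emph{Step 1: the limiting parameters.} Put
$$
\Phi(\rho)=\frac{qx_1^3+x_2^3+x_3^3}{x_1x_2x_3}=3q+\frac{q^3-q}{\rho(\rho+q)} .
$$
Since $q\ge2$, this function decreases from $+\infty$ to $3q$ on $(0,\infty)$. In any given subinterval of $(0,1)$, choose $\alpha^\circ\in\mathcal A$ with $\mu'(\alpha^\circ)\ne0$ and $\Gamma_0(\alpha^\circ,\cdot)\not\equiv0$. This is possible by analyticity.

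For each large integer $j$, the equation $\mu(\alpha^\circ)\Phi(\rho)=j$ has a positive root, and these roots are distinct. Fix $j$ so that the root is not a zero or a pole of $\Gamma_0(\alpha^\circ,\cdot)$, or of any of the functions $X_\ell,S_\ell,R_\ell-1$, $|\ell|\le K$, which do not vanish identically.

We use Hilbert's irreducibility theorem in the following form \cite[Chapter 9]{Lang}: given finitely many non-squares in $\Q(\rho)$, the rational points at which none of them takes a square value are dense in $\R$. By Lemma \ref{L-alg}, we can move the root slightly to a rational number $\rho$ such that
\begin{equation}\label{nonsquare}
R_\ell(\rho)(R_\ell(\rho)-4)\ \text{ is not a rational square if }\ 0<|\ell|\le r,\ |\ell|\ne2,\ \ell\ne\pm\ell^* .
\end{equation}
We then move $\alpha^\circ$ slightly to $\alpha_\infty$ so that $\mu(\alpha_\infty)\Phi(\rho)=j$. All the open conditions above persist.

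\emph{Step 2: the triples.} Consider the nondegenerate quadratic form
$$
Q(n)=qn_2n_3+n_1n_2+n_1n_3
$$
and its polar form $Q(n,n')=Q(n+n')-Q(n)-Q(n')$. Let $k\in\Z^3$ be a positive multiple of $(1/x_1,1/x_2,1/x_3)$, so that $Q(k)=0$. Choose $k'\in\Z^3$, not parallel to $k$, with $Q(k,k')=0$. Then $Q(k')\ne0$ by nondegeneracy.

The vector $n^0=(j,1,0)$ has $Q(n^0)=j$. The number $\beta=Q(n^0,k)$ is a positive multiple of $jq+\rho^2$, so it is nonzero. For $N\in\N$ put
$$
n(N)=n^0+N\beta k'-\big(NQ(n^0,k')+N^2\beta Q(k')\big)k .
$$
Expanding gives $Q(n(N))=j$, and $n(N)/N^2$ tends to a nonzero rational multiple of $k$. By \eqref{Lambda},
$$
n_1n_2n_3\,\Delta_{\ell^*}\longrightarrow-j+\mu(\alpha)\Phi(\rho)\qquad\text{as }N\to\infty,
$$
uniformly near $\alpha_\infty$. The limit changes sign at $\alpha_\infty$. Hence the analytic function $\Delta_{\ell^*}$ changes sign at some point $\alpha_N$, with $\alpha_N\to\alpha_\infty$.

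From now on we take $n=n(N)$ and $\alpha=\alpha_N$. Lemma \ref{L-Gamma} gives (R) for large $N$. The relations \eqref{leading}, with $\rho$ replaced by $n_1/n_2\to\rho$, hold for all $0<|\ell|\le K$. They give (N1), (N2), $M_*\neq0$, and the distinctness of the $\pm n_i$.

\emph{Step 3: condition (N3).} We show that for each $\ell$ it fails only on a set of $N$ of density zero. Suppose that $\nu_\ell=\lambda+\lambda'$ with $\lambda,\lambda'$ normal. Recall that $\nu_\ell=M_\ell\omega+O(h)$ and $|M_\ell|\asymp|h|^{-1}$.

If $\lambda'$ stays bounded along a subsequence, then $\lambda$ is large, and so ${\rm dist}(\lambda',\omega\Z)\to0$. This contradicts $\alpha_\infty\in\mathcal A$. Thus both frequencies are large, say $\lambda=\lambda_m$ and $\lambda'=\lambda_{m'}$, and
$$
m+m'=M_\ell,\qquad \Lambda_m+\Lambda_{m'}=\Delta_\ell .
$$
For $\ell=\pm\ell^*$ this says that $\Lambda_m=\Lambda_{-m'}$ with $m\ne-m'$. This is impossible, since $m\mapsto\Lambda_m$ is injective for large $|m|$ by \eqref{Lambda}.

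For the other $\ell$, put $M=M_\ell$ and $X=\sum\ell_i/n_i$, so that $|X|\asymp|h|$. The first equation shows that one of $|m|,|m'|$ is at least of order $|h|^{-1}$. The second then shows that both are. Hence $1/m+1/m'=X+O(h^3)$, which gives
\begin{equation}\label{disc}
mm'=M/X+O(1),\qquad (m-m')^2=M^2-4M/X+O(1).
\end{equation}

Let $|\ell|=2$. Then $M=k_1+k_2$ and $M/X=k_1k_2$ with $k_1,k_2\in\{\pm n_i\}$, so $(m-k_1)(m-k_2)=O(1)$. If $k_1\ne k_2$, then $|k_1-k_2|\to\infty$, and $m\in\{k_1,k_2\}$. If $k_1=k_2$, then $d=m-k_1$ is bounded, and
$$
0=\Lambda_{k_1+d}+\Lambda_{k_1-d}-2\Lambda_{k_1}=-2d^2k_1^{-3}+O(k_1^{-5})
$$
forces $d=0$. In both cases $\lambda$ is tangential, a contradiction.

Let $|\ell|\ne2$. Then $M^2-4M/X=MX(MX-4)/X^2$ is a rational function of $N$, asymptotic to $D_\ell N^4$. By \eqref{nonsquare}, the rational number $D_\ell$ is not a square. If $D_\ell<0$, then \eqref{disc} is impossible for large $N$. If $D_\ell>0$, then
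$$
|m-m'|=\sqrt{D_\ell}\,N^2+d_1N+d_0+O(1/N)
$$
with constants $d_0,d_1$. By Weyl's theorem \cite{Weyl}, a polynomial with an irrational leading coefficient is equidistributed modulo one. The left side is an integer, so this can happen only on a set of $N$ of density zero.

Thus $\alpha_*=\alpha_N$ has all the required properties for suitable, arbitrarily large $N$.
\end{proof}

\section{Trapping of characteristics}\label{sec-trapping}

Fix an integer $s\ge2$ and put $K=(r+1)(10s+11)$. Fix $\alpha_*$ and $n$ as in Proposition \ref{P-res}. In what follows, $\alpha$ lies in a small neighbourhood of $\alpha_*$, where (N1) and (N2) still hold. Constants may depend on $s$, $\alpha_*$ and $n$, but they are uniform in $\alpha$.

Given real functions $\Omega_i$ of $(|\zeta_1|^2,|\zeta_2|^2,|\zeta_3|^2)$, let
$$
D=i\sum\Omega_i(\zeta_i\partial_{\zeta_i}-\bar\zeta_i\partial_{\bar\zeta_i})
$$
be the derivative along the flow $\dot\zeta_i=i\Omega_i\zeta_i$.

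\begin{lemma}\label{L-app}
There are real polynomials $\Omega_i=\lambda_{n_i}+O(|\zeta|^2)$ and a real-valued function
$$
\ua(z,\zeta)=U(z)+\sum_{1\le|j|+|k|\le K}\zeta^j\bar\zeta^kw_{jk}(z),
$$
with reversible coefficients $w_{jk}\in\dot C^\infty(\T)$, such that
$$
{\rm Res}=D\ua+\partial_z\big(f(\ua)-c\ua\big)-\partial_z^{-1}\ua
$$
vanishes to order $K+1$ at $\zeta=0$. All coefficients are smooth in $\alpha$, and $w_{\ell0}=w_\ell$ for $0<\ell\le\ell^*$.
\end{lemma}

\begin{proof}
Start with $w_{e_i0}=\varphi_{n_i}$, and put $w_{kj}=\overline{w_{jk}}$ throughout. At the monomial $\zeta^j\bar\zeta^k$, with $\ell=j-k$, we have to solve $(i\nu_\ell-A)w_{jk}=iF$. Here $F$ is reversible, has zero mean, and is determined by terms of lower degree.

If $\ell\ne0,\pm e_i$, the equation has a unique solution by (N1), and this solution is reversible. If $\ell=e_i$, a new coefficient of $\Omega_i$ contributes a multiple of $\varphi_{n_i}$ to $F$. We choose it to cancel the spectral component of $F$ along $\varphi_{n_i}$. It is real by reversibility. The case $\ell=-e_i$ follows by conjugation. If $\ell=0$, then $iF$ is a real odd function, and we invert $L$ on even functions by Proposition \ref{known}.

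For $k=0$ the corrections to $\Omega_i$ do not contribute, and the equations are \eqref{w-rec}.
\end{proof}

\begin{lemma}\label{L-straight}
For small $\zeta$ there is a change of variable $z=Z(\vt,\zeta)$ on $\T$, with $Z(\vt,0)=Z_0(\vt)$ and $Z(-\vt,\bar\zeta)=-Z(\vt,\zeta)$, which transforms the equation $\dot z=\ua^p-c$ into
\begin{equation}\label{bhat}
\dot\vt=\hat b(\vt,\zeta)=-\hat\omega+2\Gamma(\alpha)\,{\rm Re}\big(\zeta^{\ell^*}e^{iM_*\vt}\big)+O(|\zeta|^{r+1}).
\end{equation}
Here $\hat\omega=\omega+O(|\zeta|^2)$ is a real polynomial in the $|\zeta_i|^2$, and the remainder is estimated in every $C^k$. The function $\Gamma(\alpha)$ is real and continuous, and $\Gamma(\alpha_*)$ is the number \eqref{xi-rec}.
\end{lemma}

\begin{proof}
Put $b=(\ua^p-c)/\sigma$ and $Z=Z_0(\vt+\xi)$, where $\xi=\sum_{1\le|j|+|k|\le r}\zeta^j\bar\zeta^k\xi_{jk}(\vt)$. The new vector field is determined by
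$$
(1+\xi_\vt)\hat b+D\xi=b(\vt+\xi,\zeta).
$$
At the monomial $\zeta^j\bar\zeta^k$, with $\ell=j-k$, this reads
$$
(i\nu_\ell-\omega\partial_\vt)\xi_{jk}+\hat b_{jk}=F,
$$
where $F$ is a known reversible function. By (N2), the operator is invertible unless $\ell=0$ or $\ell=\pm\ell^*$, and then we take $\hat b_{jk}=0$. If $\ell=0$, we keep the mean of $F$ in $\hat b_{jk}$. The case $\ell=\pm\ell^*$ occurs only for $\zeta^{\ell^*}$ and its conjugate, and there we keep the Fourier mode $e^{\pm iM_*\vt}$. All other modes are removed by $\xi_{jk}$.

The functions $i\xi_{jk}$ are reversible, which gives the symmetry of $Z$. For $k=0$ and $j\le\ell^*$ the equations are \eqref{xi-rec}.
\end{proof}

Let $a>0$ be small and take $\zeta_i(t)=ae^{i\Omega_it}$. Then
$$
\ell^*\cdot\Omega-M_*\hat\omega=\Delta_{\ell^*}(\alpha)+O(a^2).
$$
By (R) and the intermediate value theorem, we can choose $\alpha=\alpha(a)\to\alpha_*$ so that this expression vanishes. We make this choice and put
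$$
\gamma=2|\Gamma M_*|a^r,\qquad\delta=a^{r+1},\qquad\Psi=M_*(\vt+\hat\omega t).
$$
Note that $\delta=o(\gamma)$ as $a\to0$. Now \eqref{bhat} gives
\begin{equation}\label{trap}
\hat b=-\hat\omega+2\Gamma a^r\cos\Psi+O(\delta),\qquad \hat b_\vt=-2\Gamma M_*a^r\sin\Psi+O(\delta).
\end{equation}
Let $\Psi_0=\frac\pi2\,{\rm sign}(\Gamma M_*)$. For small $a$, the region $|\Psi-\Psi_0|\le\frac14$ is forward invariant for every equation $\dot\vt=\hat b+O(\delta)$. In this region
\begin{equation}\label{rate}
0.9\gamma\le-\hat b_\vt\le1.1\gamma .
\end{equation}

\section{Energy estimates on long time intervals}\label{sec-energy}

Write a smooth solution as $u=\ua(z,\zeta(t))+w(z,t)$ with $z=x-ct$, and put
$$
v(\vt,t)=Z_\vt\,w(Z,t).
$$
Then $v$ has zero mean and satisfies
\begin{equation}\label{v-eq}
v_t=\bA(\zeta)v-\partial_\vt\mathcal N-Z_\vt\,{\rm Res},\qquad \bA v=-\partial_\vt(\hat bv)+\mathcal Kv,
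\end{equation}
where
$$
\mathcal Kv=Z_\vt\big(\partial_\vt^{-1}v-\langle Z_\vt\partial_\vt^{-1}v\rangle\big),\qquad
\mathcal N(\vt,t,v)=f(\ua+w)-f(\ua)-\ua^pw .
$$
The function $\mathcal N$ is a polynomial in $v$ without constant or linear terms. At $\zeta=0$, the operator $\bA$ is $A$ written in the unknown $v=\sigma w$, and we identify the two. We denote the inner product and the norm of $L^2(\T,d\vt)$ by $(\cdot,\cdot)$ and $\|\cdot\|$.

We have to show that $\|v\|$ grows more slowly than the slope, for which \eqref{rate} predicts the rate $2\gamma$. We begin with the directions tangent to the family of approximate solutions. Let $\tau_1,\dots,\tau_8$ be the functions
$$
\partial_{\zeta_i}\ua,\qquad\partial_{\bar\zeta_i}\ua,\qquad i\partial_z\ua,\qquad\partial_\alpha\ua .
$$
Their Taylor coefficients in $(\zeta,\bar\zeta)$ are reversible. Define the linear functionals $m_j(\zeta)[v]=iJ(\tau_j,w)$.

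\begin{lemma}\label{L-tangent}
As long as $\|v\|_{L^\infty}\le1$,
$$
\big|m_j(\zeta(t))[v(t)]\big|\le C(1+t)^2\Big(\|v(0)\|+\int_0^t\big(a^K+\|v\|^2\big)\,dt'\Big).
$$
\end{lemma}

\begin{proof}
The approximate solutions $\ua(x-ct-x_0,\zeta(t))$ depend on the eight real parameters $(\zeta(0),x_0,\alpha)$. Let $y$ be the derivative with respect to one of them. It solves the equation linearized at $\ua$ with an error $O((1+t)a^K)$, and it is $O(1+t)$ in every $C^k$. The linearized equation preserves $J$. Hence
$$
\Big|\frac d{dt}J(y,w)\Big|\le C(1+t)\big(a^K+\|\mathcal N\|_{L^1}\big)\le C(1+t)\big(a^K+\|v\|^2\big).
$$
The eight functions $y$ are obtained from the $\tau_j$ by the Jacobian matrix of the flow
$$
(\zeta_i,x_0,\alpha)\mapsto(\zeta_ie^{i\Omega_it},x_0+ct,\alpha).
$$
The inverse of this flow is the flow at time $-t$, so the inverse matrix is $O(1+t)$. The estimate follows.
\end{proof}

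Since the $m_j$ are under control, we are free to modify $\bA$ by terms containing them. The functions $\tau_j(0)$ span the spectral subspace $\mathcal T$ of $A$ for the eigenvalues $0$ and $\pm i\lambda_{n_i}$. The common kernel of the $m_j(0)$ is the complementary spectral subspace, which carries the normal frequencies. Hence, for any real numbers $\varpi_1,\dots,\varpi_8$, there are $g_j\in\mathcal T$ with $\cC g_j=-g_j$ such that
$$
\bA^\sharp(\zeta)=\bA(\zeta)+\sum_jg_j\,m_j(\zeta)
$$
satisfies $\bA^\sharp(0)\tau_j(0)=i\varpi_j\tau_j(0)$. On the complementary subspace, $\bA_0:=\bA^\sharp(0)$ coincides with $A$. All Taylor coefficients of $\bA^\sharp$ are odd operators.

Let $\Sigma$ consist of the normal frequencies and the $\varpi_j$. Choose the $\varpi_j$ generically, that is, avoiding countably many linear relations. By (N3) and Lemma \ref{L-generic}, at $\alpha_*$ we then have
$$
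\nu_\ell+\lambda-\lambda'\ne0\qquad\text{for }|\ell|\le r\text{ and }\lambda,\lambda'\in\Sigma,
$$
unless $\ell=0$ and $\lambda=\lambda'$. By \eqref{Lambda}, the differences $\lambda-\lambda'$ can accumulate only at $\omega\Z$, and only if both frequencies tend to infinity. Moreover, the gaps in $\Sigma$ are bounded below. Using (N2), we obtain the following statement. For every cutoff $\bar\lambda$ there is $d>0$ such that, for $\alpha$ near $\alpha_*$ and $|\ell|\le r$,
\begin{equation}\label{gap}
|\nu_\ell+\lambda-\lambda'|\ge d ,
\end{equation}
except when $\ell=0$ and $\lambda=\lambda'$, or when $\ell=\pm\ell^*$ and $|\lambda|,|\lambda'|>\bar\lambda$. For $\ell\ne\pm\ell^*$, the bound does not depend on $\bar\lambda$.

Let $\cS$ be the Banach space of operators which are bounded both from $\dot L^2$ to $\dot H^1$ and from $\dot H^{-1}$ to $\dot L^2$. It is closed under adjoints and products. The operator $\mathcal K$ and the terms $g_jm_j$ are smooth functions of $\zeta$ with values in $\cS$.

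\begin{lemma}\label{L-energy}
For small $a$ there is a self-adjoint operator $B(\zeta)$, with $B-I$ bounded in $\cS$ and $(Bv,v)\asymp\|v\|^2$ uniformly in $a$, such that along $\zeta(t)$
\begin{equation}\label{Lyap}
DB+(\bA^\sharp)^*B+B\bA^\sharp\le1.2\,\gamma B .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Leading term.} Split $w=w_\perp+\sum c_j\tau_j(0)$ according to the two spectral subspaces, and define
$$
(B_0v,v)=\omega^{-1}\int Lw_\perp\,\overline{w_\perp}\,dz+\sum|c_j|^2,\qquad v=\sigma w .
$$
This is an equivalent inner product in which $\bA_0$ is skew-adjoint, and $B_0$ is even. Since
$$
\int Lw\,\bar w\,dz=\omega\|v\|^2-\int|\partial_z^{-1}w|^2dz,
$$
the operator $B_0-I$ gains two derivatives.

\emph{The operator equation.} The group $G(t)=e^{t\bA_0}$ is uniformly bounded on $\dot L^2$. It is also uniformly bounded on $\dot H^{\pm1}$, because $1-\bA_0$ is an isomorphism $\dot H^1\to\dot L^2$ and $\dot L^2\to\dot H^{-1}$. Choose a real odd $\chi\in L^1(\R)$ with $\int\chi(t)e^{iyt}dt=1/(iy)$ for $|y|\ge d$. Such a function exists because $1/y$ has an odd extension to $|y|<d$ which lies in $H^1(\R)$. For $F\in\cS$ put
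$$
X=-\int_\R\chi(t)e^{i\nu t}G(t)^*FG(t)\,dt\in\cS .
$$
Let $\varphi,\varphi'$ be eigenfunctions of $\bA_0$ with frequencies $\lambda,\lambda'$. Testing on them shows that
\begin{equation}\label{Sylv}
i\nu X+\bA_0^*X+X\bA_0=-F,
\end{equation}
provided that $(F\varphi,\varphi')=0$ whenever $|\nu+\lambda-\lambda'|<d$. If $F$ is odd, then $X$ is even. Since $\bA_0-\omega\partial_\vt\in\cS$, equation \eqref{Sylv} also shows that $[X,\partial_\vt]\in\cS$.

\emph{Recursion.} We look for
$$
B=B_0+\sum_{1\le|j|+|k|\le r}\zeta^j\bar\zeta^kB_{jk},\qquad B_{kj}=B_{jk}^*,
$$
with even $B_{jk}\in\cS$. The coefficient of $\zeta^j\bar\zeta^k$ on the left of \eqref{Lyap} is
$$
i\nu_{j-k}B_{jk}+\bA_0^*B_{jk}+B_{jk}\bA_0+F_{jk},
$$
where $F_{jk}$ is odd and is determined by terms of lower degree.

By \eqref{bhat}, up to degree $r$ the transport part of $\bA^\sharp$ consists of $\hat\omega\partial_\vt$ and the resonant term. The first contributes commutators of earlier coefficients with $\partial_\vt$, and these belong to $\cS$. The second meets only $B_0$. Therefore $F_{jk}\in\cS$, except for the coefficient
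$$
F_*:=F_{\ell^*0}\in-i\Gamma M_*P_0e^{iM_*\vt}+\cS
$$
and its adjoint.

If $j-k\ne0,\pm\ell^*$, we cancel $F_{jk}$ by \eqref{gap} and \eqref{Sylv}. If $j=k$, then $F_{jj}$ is self-adjoint and odd. For a reversible eigenfunction $\varphi$, the number $(F_{jj}\varphi,\varphi)$ is then both real and purely imaginary. So it vanishes, and \eqref{Sylv} applies again.

For the resonant monomial, let $\Pi$ be the spectral projection of $\bA_0$ onto $|\lambda|>\bar\lambda$, where $\bar\lambda$ is large and does not belong to $\Sigma$ at $\alpha_*$. The projection $I-\Pi$ has finite rank and a smooth kernel. Hence $F_*-\Pi^*F_*\Pi\in\cS$, and this operator can be cancelled by \eqref{gap} and \eqref{Sylv}.

\emph{Remainder.} The terms of degree greater than $r$ are $O(\delta)$ as operators on $\dot L^2$. Indeed, a transport term paired with $I$ gives a multiplication operator, and paired with an element of $\cS$ it gives a bounded operator. The quadratic form of the left side of \eqref{Lyap} is thus
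$$
2\,{\rm Re}\,\big(\zeta^{\ell^*}(F_*\Pi v,\Pi v)\big)+O(\delta)\|v\|^2 .
$$
Since $\bA_0:\dot L^2\to\dot H^{-1}$ is bounded, we have $\|\Pi v\|_{H^{-1}}\le C\bar\lambda^{-1}\|\Pi v\|$. The first term is therefore at most
$$
\gamma(1+C/\bar\lambda)\|\Pi v\|^2\le\gamma(1+C'/\bar\lambda)(B_0v,v),
$$
with $C,C'$ independent of $\bar\lambda$. Taking first $\bar\lambda$ large and then $a$ small gives \eqref{Lyap}.
\end{proof}

Let $L_0\ge1$ be a constant independent of $a$, to be chosen in Section \ref{sec-breaking}. Define $\eta$ and $T$ by
$$
\eta=\delta^{10s},\qquad \eta e^{1.8\gamma T}=L_0 .
$$
Then $T=O(a^{-r}|\log a|)$, so $T\le1/\delta$ for small $a$. Also, $a^K=\eta\delta^{11}$.

\begin{proposition}\label{P-control}
If $a$ is small and $\|v(0)\|_{L^\infty}\le2\eta\delta^{10}$, then
\begin{equation}\label{control}
\|v(t)\|_{L^\infty}\le\delta^6\eta\,e^{1.1\gamma t}\le L_0\delta^6\qquad\text{for }0\le t\le T,\ t<T_* .
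\end{equation}
\end{proposition}

\begin{proof}
By continuity it suffices to prove \eqref{control} under the assumption $\|v\|_{L^\infty}\le\delta^4$. Put $E=(Bv,v)^{1/2}$ and $\bar E(t)=\sup_{[0,t]}E$. Lemma \ref{L-tangent} gives
$$
|m_j[v]|\le C(\eta\delta^8+\delta\bar E).
$$
The nonlinear term causes no loss of derivatives. If $\tilde{\mathcal N}=\int_0^v\mathcal N\,dv'$, then $(v,\partial_\vt\mathcal N)=\int\tilde{\mathcal N}_\vt\,d\vt$, where the subscript denotes the derivative at fixed $v$. Moreover, $\partial_\vt(B-I)$ is bounded. Hence
$$
|(Bv,\partial_\vt\mathcal N)|\le C\|v\|_{L^\infty}\|v\|^2 .
$$
Write $\bA=\bA^\sharp-\sum g_jm_j$ in \eqref{v-eq} and apply Lemma \ref{L-energy}. Since $\delta=o(\gamma)$, we obtain
$$
\dot E\le0.7\gamma\bar E+C\eta\delta^8,\qquad\text{and therefore}\qquad \bar E\le\eta\delta^7e^{\gamma t}.
$$

Along a characteristic $\dot\vt=\hat b+\mathcal N_v$, equation \eqref{v-eq} reads
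$$
\dot v=-\hat b_\vt v-\mathcal N_\vt+\mathcal Kv-Z_\vt\,{\rm Res}.
$$
Here $\|\mathcal Kv\|_{L^\infty}\le C\|v\|$ and $|\mathcal N_\vt|\le Cv^2$. By \eqref{trap},
$$
|\dot v|\le1.1\gamma|v|+C\eta\delta^7e^{\gamma t}.
$$
Integration gives \eqref{control}, again because $\delta=o(\gamma)$.
\end{proof}

\section{Breaking of the perturbed waves}\label{sec-breaking}

Let $\vt_0=\Psi_0/M_*$ and $m=\lceil\delta^{-10}\rceil$. We take
\begin{equation}\label{seed}
v(\vt,0)=\frac\eta m\sin\big(m(\vt-\vt_0)\big)+v_1(\vt),
\end{equation}
where $v_1\in\dot C^\infty(\T)$ satisfies $\|v_1\|_{H^s}+\|v_1\|_{C^1}<\eta\delta^{10}$. This defines a nonempty set of real initial data $u_0$ which is open in the $H^s$ topology. Moreover, $\|v(0)\|_{H^s}\le C\eta m^{s-1}\le C\delta^{10}$.

\begin{proposition}\label{P-break}
If $L_0$ is large enough and $a$ is small, every solution with data \eqref{seed} breaks at a time $T_*\le T$.
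\end{proposition}

\begin{proof}
In view of Proposition \ref{P-control}, it suffices to show that $T_*\le T$. Suppose that $T_*>T$.

Let $\vt^+(t)$ and $\vt^-(t)$ be the characteristics starting at $\vt_0$ and $\vt_0+\pi/m$. By \eqref{control} they solve $\dot\vt=\hat b+O(\delta^6)$. They therefore remain in the trapping region, where \eqref{rate} holds. Since $\hat b_\vt<0$ there and $T\le1/\delta$,
\begin{equation}\label{close}
|\vt^+-\vt^-|\le C\delta^5\qquad\text{on }[0,T].
\end{equation}

Let $\mathsf s^\pm$ and $\kappa^\pm$ be the values of $v_\vt$ and of $\mathcal N_{vv}=pu^{p-1}/Z_\vt^2$ on these characteristics. Differentiating \eqref{v-eq} gives the Riccati equations
$$
\dot{\mathsf s}^\pm=\big(-2\hat b_\vt+O(\delta^6)\big)\mathsf s^\pm-\kappa^\pm(\mathsf s^\pm)^2+O(\delta^6\eta e^{1.1\gamma t}),\qquad \mathsf s^\pm(0)=\pm\eta\big(1+O(\delta^{10})\big).
$$
Here we used \eqref{control} and $\|\partial_\vt\mathcal Kv\|_{L^\infty}\le C\|v\|_{L^\infty}$. Put
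$$
y^\pm=\exp\int_0^t\kappa^\pm\mathsf s^\pm\,dt'>0,\qquad g^\pm=\mathsf s^\pm y^\pm,\qquad W=\exp\Big(-2\int_0^t\hat b_\vt(\vt^+,\zeta)\,dt'\Big).
$$
By \eqref{close}, the Riccati equations turn into the linear systems
\begin{equation}\label{linear}
\dot y^\pm=\kappa^\pm g^\pm,\qquad \dot g^\pm=\Big(\frac{\dot W}{W}+O(\delta^5)\Big)g^\pm+O(\delta^6\eta e^{1.1\gamma t})\,y^\pm .
\end{equation}
By \eqref{rate}, we have $1.8\gamma\le\dot W/W\le2.2\gamma$. So there is $T_1\le T$ with $\eta W(T_1)=L_0$, and $T_1\to\infty$ as $a\to0$.

On $[0,T_1]$, as long as $|g^\pm|\le2\eta W$, the first equation in \eqref{linear} gives
$$
y^\pm\le1+CL_0/\gamma\le1/\delta .
$$
The second equation then gives
\begin{equation}\label{g}
g^\pm=\pm\eta W\big(1+O(\delta^4)\big).
\end{equation}
By continuity, \eqref{g} holds on all of $[0,T_1]$. From \eqref{control} and \eqref{close} we also have $\kappa^+-\kappa^-=O(\delta^5)$. Adding the equations for $y^+$ and $y^-$, we find
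$$
y^++y^-=2+O(\delta^3).
$$
Both functions are positive, so $0<y^+<3$ on $[0,T_1]$.

On the other hand, as $a\to0$,
$$
\dot\vt^+=-\omega+o(1),\qquad\kappa^+=p\,U^{p-1}\sigma^{-2}\big|_{\theta=\vt^+}+o(1).
$$
During the time interval $[T_1-4\pi/\omega,T_1]$ the characteristic crosses a neighbourhood of the crest $\theta=0$, where $U>0$. Hence $\kappa^+\ge\kappa_0$ on a subinterval of length $\kappa_0$, where $\kappa_0>0$ depends only on the wave at $\alpha_*$. On this subinterval $g^+\ge L_0/2$ by \eqref{g}, so $y^+$ increases by at least $\kappa_0^2L_0/2$. The choice $L_0>6/\kappa_0^2$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By translation invariance, we may assume that $U$ is the wave with some parameter in $[0,1)$. Given $s$ and $\varepsilon$, Proposition \ref{P-res} provides $\alpha_*$ whose wave $U_*$ is within $\varepsilon/2$ of $U$, both in $H^s$ and in $L^\infty$. As $a\to0$, the data \eqref{seed} converge to $U_*$ in $H^s$. The corresponding solutions break by Proposition \ref{P-break}. By Proposition \ref{P-control}, $u(z+ct,t)-U_*(z)$ tends to zero uniformly on $\T\times[0,T_*)$. Taking $a$ small proves the claim.

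(b) Put $F=1-3u_{xx}$ if $p=1$, and $F=1-2u_x^2$ if $p=2$. As in \cite{GH,JG}, differentiation of \eqref{redOst} gives, respectively,
$$
F_t+uF_x+3u_xF=0,\qquad F_t+u^2F_x+4uu_xF=0 .
$$
Thus positivity of $F$ is preserved. It bounds $u_x$: this is immediate for $p=2$, and for $p=1$ it follows from $\int F\,dx=2\pi$. Since $u$ has zero mean, solutions with $F>0$ are global.

On a travelling wave, $(c-U)^3F$ is constant for $p=1$, and $(c-U^2)^2F$ is constant for $p=2$. These constants are positive, because $F\ge1$ at a crest. Hence $F>0$ on the wave and on an $H^3$ neighbourhood of it. The same holds for $U=0$.
\end{proof}

\end{document}
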